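\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Generic solutions to symmetric equations via pairwise independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Extending a 1993 theorem of Ruzsa, Frederickson and Yepremyan recently proved that a set $A \subseteq [N]$ with at least $CN^{1/k}$ elements contains $\Omega(|A|^{2k}/N)$ solutions to $x_1 + \cdots + x_k = x_{k+1} + \cdots + x_{2k}$ that satisfy no other relation with coefficients in $\{-1,0,1\}$. They also proved versions for all finite Abelian groups. We give a proof of these results in about a page, using only the orthogonality of characters and Jensen's inequality.

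The same argument shows that every subset of $\F_q^n$ of size at least $Cq^{n/k}$ contains many linearly generic solutions to this equation. This answers a question of Frederickson and Yepremyan and recovers their Bondy--Simonovits theorem for representable matroids.
\end{abstract}

\section{Introduction}

\subsection{Symmetric equations}

Fix an integer $k \geq 2$. We study solutions, in a finite subset $A$ of an Abelian group, to the equation
\begin{equation}\label{eq:SAE}
x_1 + \cdots + x_k = x_{k+1} + \cdots + x_{2k}. \tag{\textbf{SAE}}
\end{equation}
We also write it as $\sum_{i=1}^{2k} \sigma_i x_i = 0$, where $\bar\sigma := (1, \ldots, 1, -1, \ldots, -1)$ has $k$ entries of each sign.

The set $A$ is a \emph{$B_k$-set} if in every solution the right side is a rearrangement of the left side. Bose and Chowla~\cite{BC} constructed $B_k$-sets in $[N]$ of size $(1-o(1))N^{1/k}$. In the other direction, Ruzsa~\cite{Ruzsa} proved that a subset of $[N]$ with no solution in $2k$ distinct elements has size at most $(1+o(1))k^{2-1/k}N^{1/k}$. Timmons~\cite{Timmons} improved the constant, and Schoen and Shkredov~\cite{SS} lowered it to $16k^{3/2}$ for large $N$.

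Frederickson and Yepremyan~\cite{FY} introduced two conditions on a solution that ask for much more than distinctness.

\begin{definition}
A solution $(x_1, \ldots, x_{2k})$ to~\eqref{eq:SAE} is
\begin{itemize}
\item \emph{inseparable} if its entries are distinct and $\sum_{i \in S} \sigma_i x_i \neq 0$ whenever $\emptyset \neq S \subsetneq [2k]$;
\item \emph{additively generic} if $\sum_{i} \tau_i x_i \neq 0$ for all $\bar\tau \in \{-1,0,1\}^{2k}$ other than $0$, $\bar\sigma$ and $-\bar\sigma$.
\end{itemize}
A set with no inseparable solution is a \emph{$B_k^{**}$-set}, and a set with no additively generic solution is a \emph{$B_k^{***}$-set}.
\end{definition}

Additively generic solutions are inseparable, and they have $2^{2k}-1$ different subset sums. The main results of~\cite{FY}, Theorems~1.8 and~1.9 there, say that both kinds of solution are abundant at Ruzsa's threshold. We state them with the constants that our proof gives. Put
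\[C_k := (4k \cdot 9^k)^2.\]

\begin{theorem}[Frederickson, Yepremyan~\cite{FY}]\label{thm:integers}
If $A \subseteq [N]$ and $|A| \geq 2C_kN^{1/k}$, then $A^{2k}$ contains at least $|A|^{2k}/(4kN)$ additively generic solutions to~\eqref{eq:SAE}. Hence $B_k^{***}$-sets in $[N]$ have fewer than $2C_kN^{1/k}$ elements.
\end{theorem}

\begin{theorem}[Frederickson, Yepremyan~\cite{FY}]\label{thm:groups}
Let $\Gamma$ be an Abelian group of order $N$. If $A \subseteq \Gamma$ and $|A| \geq C_kN^{1/k}$, then $A^{2k}$ contains at least $|A|^{2k}/(2N)$ inseparable solutions to~\eqref{eq:SAE}. If $N$ is odd, it contains at least $|A|^{2k}/(2N)$ additively generic solutions. Hence $B_k^{**}$-sets in $\Gamma$, and also $B_k^{***}$-sets when $N$ is odd, have fewer than $C_kN^{1/k}$ elements.
\end{theorem}

The purpose of this note is to give a short proof of these two theorems. It shows a little more: under the stated hypotheses, at least half of \emph{all} solutions have the required property.

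\subsubsection{Our method and earlier work}

The proof in~\cite{FY} constructs solutions. It chooses a shortest length at which sums from $A$ concentrate, extracts a set of robustly represented sums, cleans an auxiliary bipartite graph, embeds a solution greedily, and finally obtains supersaturation by random sampling. The inseparable and additively generic cases each need their own notion of robustness.

We instead count all solutions and show that few of them are degenerate. This strategy is Ruzsa's~\cite{Ruzsa}. He expressed the number of solutions as a moment of an exponential sum and used H\"older's inequality to control the solutions with a repeated entry; see also~\cite[Section~6]{Timmons} and~\cite[Section~2]{SS}. Janzer~\cite{Janzer} used a parallel strategy for rainbow even cycles, and his bound on the number of degenerate cycles has the same exponent $1-\frac1{2k}$ as our Lemma~\ref{lem:main}. The Fourier formula for the number of solutions to two simultaneous equations is also standard (see, for example,~\cite[Proposition~2.3]{CCLSV}). What we add is a way to estimate that formula when the second equation is a general relation, and not merely $x_i = x_j$. It rests on the pointwise inequality~\eqref{eq:pointwise} and on pairwise independence of characters.

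\subsection{Linearly generic solutions and matroids}

Following~\cite{FY}, a solution to~\eqref{eq:SAE} in $\F_q^n$ is \emph{$\F_q$-linearly generic} if the only $\bar\tau \in \F_q^{2k}$ with $\sum_i \tau_i x_i = 0$ are the scalar multiples of $\bar\sigma$. Theorem~1.22 of~\cite{FY} finds, in any $A \subseteq \F_q^n$ of size at least $Cq^{n/k}$, many linearly generic solutions to some symmetric equation, whose coefficients may depend on $A$. Question~8.1 of~\cite{FY} asks whether~\eqref{eq:SAE} itself must have such a solution, which was known when $k = 2$ or $q \leq 3$. The answer is yes.

\begin{theorem}\label{thm:linear}
Let $q$ be a prime power and $N := q^n$. If $A \subseteq \F_q^n$ and $|A| \geq (4kq^{2k})^2N^{1/k}$, then $A^{2k}$ contains at least $|A|^{2k}/(2N)$ solutions to~\eqref{eq:SAE} that are $\F_q$-linearly generic.
\end{theorem}

As in~\cite[Corollary~1.23]{FY}, this has a consequence for matroids.

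\begin{cor}[Frederickson, Yepremyan~\cite{FY}]\label{cor:matroid}
A simple $\F_q$-representable matroid of rank $n$ with $m \geq (4kq^{2k})^2q^{n/k}$ elements has at least $m^{2k}/(2(2k)!\,q^n)$ circuits of size $2k$.
\end{cor}

\noindent
\textbf{Notation.} When $A$ is a subset of a finite Abelian group $\Gamma$, we write $N := |\Gamma|$, and $T$ denotes the number of solutions to~\eqref{eq:SAE} in $A^{2k}$. A solution \emph{satisfies} $\bar\tau = (\tau_1, \ldots, \tau_{2k})$ if $\sum_i \tau_i x_i = 0$.
\vspace{10pt}

\noindent
\textbf{Organization.} Section~\ref{sec:prelim} recalls the basic facts on characters, and Section~\ref{sec:lemma} proves our one lemma. We deduce Theorems~\ref{thm:integers} and~\ref{thm:groups} in Section~\ref{sec:additive}, and Theorem~\ref{thm:linear} and Corollary~\ref{cor:matroid} in Section~\ref{sec:linear}. Section~\ref{sec:concluding} discusses the size of the constant $C_k$.

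\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a finite Abelian group, and let $\widehat\Gamma$ be its group of characters, which also has order $N$. For a uniformly random $\chi \in \widehat\Gamma$, the orthogonality relation says that $\E\,\chi(x)$ is $1$ if $x = 0$ and is $0$ otherwise (see~\cite[Chapter~4]{TV}). Given a nonempty set $A \subseteq \Gamma$, define
\[f(\chi) := \sum_{a \in A} \chi(a).\]
Expanding the powers and using orthogonality gives $\E|f|^2 = |A|$ and $\E|f|^{2k} = T$. By Jensen's inequality,
\begin{equation}\label{eq:moments}
\E|f| \leq |A|^{1/2} \qquad \text{and} \qquad \E|f|^{2k-1} \leq T^{1-\frac{1}{2k}}.
\end{equation}
The trivial character alone contributes $|A|^{2k}/N$ to $\E|f|^{2k}$, so
\begin{equation}\label{eq:total}
T \geq |A|^{2k}/N.
\end{equation}

\section{Solutions satisfying a second equation}\label{sec:lemma}

\subsection{Proof outline}

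The number $T$ is the average of a product of $2k$ factors, all equal to $|f(\chi)|$. Once a second equation is imposed, the factors are evaluated at different characters, and each factor has a partner that is independent of it. We bound one factor, the partner of the largest, by itself, and all the others by the largest. In effect, this replaces one of the $2k$ factors $T^{1/(2k)}$ of $T$ by $|A|^{1/2}$, which is much smaller as soon as $|A|$ is a large multiple of $N^{1/k}$.

\subsection{The main lemma}

In the following statement, \emph{scalars} are integers, or elements of $\F_q$ if $\Gamma = \F_q^n$. A scalar $d$ is \emph{invertible on $\Gamma$} if $x \mapsto dx$ is a bijection of $\Gamma$.

\begin{lemma}\label{lem:main}
Let $A$ be a nonempty subset of a finite Abelian group $\Gamma$. Let $\bar\tau$ be a sequence of $2k$ scalars, and put $c_i := \sigma_i\tau_i$. Suppose that for each $i \in [2k]$ there is an index $i' \in [2k]$ such that $c_{i'} - c_i$ is invertible on $\Gamma$. Then the number $D$ of solutions to~\eqref{eq:SAE} in $A^{2k}$ that satisfy $\bar\tau$ obeys
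\[D \leq 2k\,|A|^{1/2}\,T^{1-\frac1{2k}}.\]
In particular, if $|A| \geq CN^{1/k}$ for some $C > 0$, then $D \leq 2kC^{-1/2}\,T$.
\end{lemma}

\begin{proof}
Choose $\chi, \psi \in \widehat\Gamma$ independently and uniformly at random. For $i \in [2k]$, define the character $\chi_i(x) := \chi(x)\psi(c_ix)$, and let $X_i := |f(\chi_i)|$. By orthogonality, and since $\tau_i = c_i\sigma_i$,
\[D = \sum_{x_1, \ldots, x_{2k} \in A} \E\left[\chi\Big(\sum_i \sigma_ix_i\Big)\psi\Big(\sum_i \tau_ix_i\Big)\right]
= \E \prod_{i=1}^{2k} \sum_{x \in A} \chi_i(x)^{\sigma_i}
\leq \E[X_1 \cdots X_{2k}].\]

If $X_i$ is the largest of $X_1, \ldots, X_{2k}$, then every factor other than $X_{i'}$ may be bounded by $X_i$. So we always have
\begin{equation}\label{eq:pointwise}
X_1 \cdots X_{2k} \leq \sum_{i=1}^{2k} X_i^{2k-1}X_{i'}.
\end{equation}

For each fixed $i$, the homomorphism $(\chi,\psi) \mapsto (\chi_i,\chi_{i'})$ from $\widehat\Gamma^2$ to itself is a bijection. Indeed, if $\chi_i$ and $\chi_{i'}$ are both trivial, then $\psi((c_{i'}-c_i)x) = 1$ for all $x \in \Gamma$, so $\psi$ is trivial, and then so is $\chi$. Thus $\chi_i$ and $\chi_{i'}$ are independent and uniform, and~\eqref{eq:moments} gives
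\[\E\big[X_i^{2k-1}X_{i'}\big] = \E|f|^{2k-1} \cdot \E|f| \leq T^{1-\frac1{2k}}|A|^{1/2}.\]
Summing over $i$ proves the first bound. If $|A| \geq CN^{1/k}$, then $T \geq C^k|A|^k$ by~\eqref{eq:total}. This says that $|A|^{1/2} \leq C^{-1/2}T^{1/(2k)}$, and the second bound follows.
\end{proof}

\section{Inseparable and additively generic solutions}\label{sec:additive}

It remains to take a union bound over $\bar\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
A solution that is not inseparable satisfies either $x_i - x_j = 0$ for some $i \neq j$, or $\sum_{i \in S}\sigma_ix_i = 0$ for some $\emptyset \neq S \subsetneq [2k]$. As $2k > 2$, in both cases it satisfies some $\bar\tau \in \{-1,0,1\}^{2k}$ with both a zero entry and a nonzero entry. Lemma~\ref{lem:main} applies to such a $\bar\tau$: given $i$, choose $i'$ so that exactly one of $\tau_i$ and $\tau_{i'}$ is zero, and then $c_{i'} - c_i = \pm 1$.

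A solution that is not additively generic satisfies some $\bar\tau \in \{-1,0,1\}^{2k} \setminus \{0, \pm\bar\sigma\}$. For such a $\bar\tau$ the numbers $c_i = \sigma_i\tau_i$ are not all equal, so for each $i$ there is an $i'$ with $c_{i'} - c_i \in \{\pm1, \pm2\}$. When $N$ is odd, these scalars are invertible on $\Gamma$, and Lemma~\ref{lem:main} applies again.

In either case there are at most $9^k$ sequences $\bar\tau$, so the number of bad solutions is at most
\[9^k \cdot 2kC_k^{-1/2}\,T = T/2.\]
By~\eqref{eq:total}, at least $T/2 \geq |A|^{2k}/(2N)$ solutions remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Reduce $A$ modulo the odd number $M := 2kN-1$, which is injective on $[N]$. Since $2k \leq 2^k$, we have $|A| \geq 2C_kN^{1/k} \geq C_kM^{1/k}$. Theorem~\ref{thm:groups} therefore gives at least $|A|^{2k}/(2M) \geq |A|^{2k}/(4kN)$ additively generic solutions in $\Z_M$. Each is a solution in $\Z$, because $|\sum_i\sigma_ix_i| < kN \leq M$. Each is additively generic in $\Z$, because an integer that is nonzero modulo $M$ is nonzero.
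\end{proof}

This completes the proof of the main theorems. The two extensions of them given in~\cite{FY} follow in the same way.

\vspace{6pt}
\noindent
\textbf{Remark (few elements of order $2$).} Suppose that $2x = 0$ has $h$ solutions in the finite group $\Gamma$, so that $|\Gamma/2\Gamma| = h$. If $c_{i'} - c_i = \pm2$, then the homomorphism $(\chi,\psi) \mapsto (\chi_i,\chi_{i'})$ has a kernel of size $h$, since $\psi$ must be trivial on $2\Gamma$ and $\chi$ is then determined by $\psi$. The map is thus at most $h$-to-one, which gives $\E[X_i^{2k-1}X_{i'}] \leq h\,\E|f|^{2k-1}\,\E|f|$. So the additively generic part of Theorem~\ref{thm:groups} holds in $\Gamma$ with $h^2C_k$ in place of $C_k$. This covers all cyclic groups, where $h \leq 2$.

\vspace{6pt}
\noindent
\textbf{Remark (small sumsets).} Let $A$ be a finite nonempty subset of any Abelian group $\Gamma$, and suppose that its $k$-fold sumset $A^{+k}$ has size at most $C_k^{-k}|A|^k$. The Cauchy--Schwarz inequality gives $T \geq |A|^{2k}/|A^{+k}| \geq C_k^k|A|^k$, and this lower bound is all that the union bound above needs when $\Gamma$ is finite. In general, $A$ generates a group $\Z^r \times F$ with $F$ finite. Reduce $\Z^r$ modulo an odd number so large that no nonzero sum $\sum_{i=1}^{2k}\tau_ia_i$, with $\tau_i \in \{-1,0,1\}$ and $a_i \in A$, becomes zero. This preserves $|A|$, the solutions, and the sequences $\bar\tau \in \{-1,0,1\}^{2k}$ that they satisfy. The quotient is finite, and it has odd order if $\Gamma$ has no $2$-torsion. Hence at least $T/2 \geq |A|^k$ solutions are inseparable, and at least as many are additively generic if $\Gamma$ has no $2$-torsion. These are Theorems~5.1 and~5.2 of~\cite{FY}.

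\section{Linearly generic solutions}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If $\bar\tau \in \F_q^{2k}$ is not a multiple of $\bar\sigma$, then the scalars $c_i = \sigma_i\tau_i$ are not all equal. Every nonzero element of $\F_q$ is invertible on $\F_q^n$, so Lemma~\ref{lem:main} applies with $C = (4kq^{2k})^2$. There are at most $q^{2k}$ such sequences, so at most $q^{2k} \cdot 2kC^{-1/2}\,T = T/2$ solutions fail to be linearly generic. Now apply~\eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
Represent the matroid by a set $A$ of $m$ distinct vectors in $\F_q^n$. Up to scaling, $\bar\sigma$ is the only linear dependence among the entries of a linearly generic solution, and $\bar\sigma$ has no zero entry. These entries are therefore distinct and form a circuit of size $2k$. Each circuit arises from at most $(2k)!$ solutions, so Theorem~\ref{thm:linear} gives the stated count.
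\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our constant $C_k$ is $2^{O(k)}$, whereas the parameters chosen in~\cite[Section~6]{FY} lead to a constant exponential in $k^2$. For solutions in distinct integers a polynomial in $k$ is enough~\cite{Ruzsa,SS}, but for additively generic solutions exponential growth cannot be avoided. To see this, we take a union of translates of a Bose--Chowla set, an idea used by Timmons~\cite{Timmons} with two translates.

\begin{prop}\label{prop:lower}
Let $k \geq 4$ and $m := \lfloor 2^{k-2}/k \rfloor$. As $N \to \infty$, there are $B_k^{***}$-sets in $[N]$ of size at least $(m/2 - o(1))N^{1/k}$.
\end{prop}

\begin{proof}
Let $n := \lfloor N/(km) \rfloor$, let $B \subseteq [n]$ be a $B_k$-set of size $(1-o(1))n^{1/k}$ as in~\cite{BC}, and define
\[A := \{kmb - r : b \in B,\ 0 \leq r < m\} \subseteq [N].\]
Since $km \leq 2^k$, we have $|A| = m|B| \geq (m/2-o(1))N^{1/k}$.

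Consider a solution with entries $x_i = kmb_i - r_i$. As $|\sum_i\sigma_ir_i| < km$, the $b_i$ also solve~\eqref{eq:SAE}. After reordering the right side, we may thus assume that $b_{k+i} = b_i$, and so $|x_i - x_{k+i}| < m$, for all $i \in [k]$. The $2^{k-1}$ sums $\sum_{i \in S}(x_i - x_{k+i})$ with $S \subseteq [k-1]$ then take at most $(k-1)(m-1)+1 < 2^{k-1}$ values, so two of them agree. Their difference gives a nonzero $\bar\tau \in \{-1,0,1\}^{2k}$ with $\tau_k = 0$ that the solution satisfies. Hence the solution is not additively generic.
\end{proof}

Let $F_k(N)$ be the largest size of a $B_k^{***}$-set in $[N]$, and put $\gamma_k := \limsup_{N \to \infty} F_k(N)/N^{1/k}$. Theorem~\ref{thm:integers} and Proposition~\ref{prop:lower} show that $2 - o(1) \leq \gamma_k^{1/k} \leq 81 + o(1)$ as $k \to \infty$. We have not tried to optimize either bound.

\begin{question}
Does $\gamma_k^{1/k}$ converge as $k \to \infty$, and if so, to what limit?
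\end{question}

Finally, our argument needs characters, so it does not replace the method of~\cite{FY} in the setting of general graphs, where that method also proves the Bondy--Simonovits Theorem.

\vspace{10pt}
\noindent
\textbf{Statement of AI use.} The proofs and the text of this note were produced by an AI system.

\end{document}
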